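\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\renewcommand{\hat}{\widehat}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Prime ends and periodic points: a short proof]{A short proof of the Koropecki--Le~Calvez--Nassiri theorem on prime ends and periodic points}
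\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koropecki, Le Calvez and Nassiri proved that, under a weak nonwandering hypothesis, an invariant disk of a plane homeomorphism has no fixed point on its boundary if its prime ends rotation number is nonzero. They deduced a classification of invariant disks with irrational rotation number on surfaces of finite type. We give a short proof of both results, with the same hypotheses and conclusions. The planar theorem is reduced to the fact that a Jordan curve winds at most once around a point. Translation arcs, Brouwer theory and maximal isotopies are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An open disk $U$ that is invariant under a surface homeomorphism $f$ comes with two boundaries. One is its frontier $\bd U$ in the surface, which may be a very wild set. The other is Carath\'eodory's circle of prime ends, on which $f$ induces a homeomorphism with a rotation number $\rho(f,U)\in\R/\Z$. One would like to read the periodic points of the first boundary from the rotation number of the second.

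For area-preserving maps and relatively compact $U$, Cartwright and Littlewood \cite{CL} showed that a rational rotation number forces a periodic point in $\bd U$. The opposite implication was settled sixty years later by Koropecki, Le Calvez and Nassiri \cite{KLN}:
\begin{quotation}
\emph{An irrational rotation number excludes periodic points from $\bd U$, apart from one possible fixed point when the surface is a sphere.}
\end{quotation}
The purpose of this article is to give a short proof of their result.

\subsection{Main results}
The three statements below are the first three theorems of \cite{KLN}. Throughout the article, surfaces are connected and orientable, and homeomorphisms preserve orientation.

\begin{mthm}\label{thm:A}
Let $f$ be a nonwandering homeomorphism of a closed surface $S$. Let $U$ be an invariant open disk such that $\bd U$ has at least two points and $\rho(f,U)$ is irrational. Then either
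\begin{itemize}
\item[(i)] $\bd U$ is an annular continuum, is contractible in $S$, and contains no periodic point; or
\item[(ii)] $S$ is a sphere, $\ol U=S$, and $S\sm U$ is a non-separating continuum with exactly one periodic point, which is fixed.
\end{itemize}
\end{mthm}

Some recurrence is needed, as an example of Walker shows \cite{Walker}. A weak form of it is enough: the \emph{$\bd$-nonwandering} condition of \cite{KLN}, recalled in Definition~\ref{def:bdnw}. The central result is planar.

\begin{mthm}\label{thm:B}
Let $f$ be a homeomorphism of $\R^2$ that is $\bd$-nonwandering in an invariant open disk $U\subsetneq\R^2$, with $\rho(f,U)\neq0$. Then $f$ fixes no point of $\bd U$. If $U$ is unbounded, then $f$ fixes no point of $\R^2\sm U$.
\end{mthm}

Theorem~\ref{thm:A} is a special case of the following classification.

\begin{mthm}\label{thm:C}
Let $f$ be a homeomorphism of a surface $S$ of finite type, and let $U$ be an invariant open disk whose complement has at least two points. If $f$ is $\bd$-nonwandering in $U$ and $\rho(f,U)$ is irrational, then exactly one of these cases occurs:
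\begin{itemize}
\item[(i)] $\ol U$ is compact and contractible in $S$, and $\bd U$ contains no periodic point;
\item[(ii)] $S$ is a sphere, and $\bd U$ contains exactly one periodic point, which is fixed;
\item[(iii)] $S$ is a plane, and $\bd U$ is unbounded and contains no periodic point.
\end{itemize}
In addition, $\bd U$ has a neighborhood $W$ such that all components of $S\sm\bd U$ lying in $W$ are wandering. One can take for $W$ an annulus, a disk, or the complement of a closed disk, in cases (i), (ii), (iii) respectively.
\end{mthm}

\subsection{The argument}
Suppose that $p\in\bd U$ is fixed, and place the origin at a fixed point in $U$. An arc of $U$ that lands on $\bd U$ determines a prime end. If it lands near $p$, this prime end has a preferred lift to $\R$, which we call the \emph{address} of the arc. The proof of Theorem~\ref{thm:B} rests on two facts.
\begin{itemize}
\item The map $f$ acts on addresses as a lift of the prime ends map. As $\rho(f,U)\ne0$, some iterate $f^N$ changes every address by more than $6$.
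\item Arcs from the origin that enter a given connected set near $p$ only once have addresses within $3$ of each other.
\end{itemize}
Take a small disk $B$ around $p$, and apply the second fact to $B$ and to $B\cup f^N(B)$. It follows that, traveling from the origin inside $U$, one cannot meet $B$ first along one route and $f^N(B)$ first along another. So one of the two disks is hidden behind the other. The part of $U$ cut off by $B$ is then a trap for $f^N$ or $f^{-N}$, and this contradicts the $\bd$-nonwandering condition.

\subsection{Relation to earlier work}
The proof of Theorem~\ref{thm:B} in \cite{KLN} has two stages. The first shows that certain translation arcs cannot meet $\bd U$, by means of a maximal cross-cut lemma and a count of intersection numbers. The second produces such arcs near a fixed point. It uses Brouwer theory, Jaulent's maximal unlinked sets \cite{Jaulent}, an extension theorem for local homeomorphisms, and a case analysis of the fixed point set. We bypass both stages. In particular, we neither use nor reprove the theorem on translation arcs, which has applications of its own.

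Several ideas are nevertheless borrowed. Obtaining a trap from the outermost cross-cuts of a curve is the idea of the maximal cross-cut lemma \cite[Lemma 4.6]{KLN}, and so is the use of a small circle to cut out a wandering cross-section. Koropecki, Le Calvez and Tal \cite{KLT} gave a version of that lemma for a disk disjoint from its image, and it is the closest predecessor of our argument. In our situation the two disks overlap at the fixed point, and addresses take the place of disjointness. The comparison of rotation in the surface with rotation among prime ends appears in the work of Barge and Gillette \cite{BG}, Matsumoto \cite{Matsumoto} and Hern\'andez-Corbato \cite{HC}. The case of an accessible fixed point goes back to \cite{CL}.

Our passage from the plane to other surfaces follows the plan of \cite[\S6]{KLN}: lift to the universal cover, apply a theorem of Nielsen, and compare the lifted disk with its translates. It becomes shorter for two reasons. The planar argument applies to invariant cellular sets as easily as to points, so nothing has to be collapsed. The Riemann map also makes it unnecessary to compare prime ends in different ambient surfaces. Finally, the surgery of \cite{KLN} is replaced by an application of the covering argument to an annulus.

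\subsection{Structure of the article}
Sections~\ref{sec:prelim} and~\ref{sec:prime} contain definitions and the classical facts that we use. Section~\ref{sec:address} establishes the two properties of addresses, and Section~\ref{sec:plane} proves Theorem~\ref{thm:B}. These two sections contain the new argument. Theorems~\ref{thm:C} and~\ref{thm:A} are deduced in Section~\ref{sec:surfaces}. No result of \cite{KLN} is assumed.

\section{Preliminaries}\label{sec:prelim}

We identify $\R^2$ with $\C$ and write $\D$ for the open unit disk. A \emph{disk} is a topological disk, and an \emph{arc} is a simple arc. A surface has \emph{finite type} if it is a closed surface with finitely many punctures. An open set $E$ is \emph{wandering} for $f$ if $f^k(E)\cap E=\emptyset$ for all $k\geq1$.

Arguments of complex numbers are measured in turns, so that $\arg e^{2\pi it}=t$ modulo $1$. For a path $\gamma$ in $\C\sm\{0\}$, let $w(\gamma)\in\R$ be the increment of the argument along $\gamma$. If $\gamma$ is a Jordan curve, then $|w(\gamma)|\le1$.

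A subset of a surface is \emph{cellular} if it is the intersection of a sequence of closed disks, each lying in the interior of the previous one. Points are cellular. A set is \emph{annular} if it is the intersection of a sequence of closed annuli, each lying in the interior of the previous one and separating its boundary circles. A subset of a disk in $S$ is contractible in $S$.

For a compact connected set $X\subset\C$, let $\Fill(X)$ be the union of $X$ and the bounded components of $\C\sm X$. This set is cellular, and its boundary is contained in $X$.

The next theorem is used once, for closed surfaces of genus at least two.

\begin{theorem}[Nielsen \cite{N1,N2}]\label{th:nielsen}
Every lift to $\D$ of a homeomorphism of a closed hyperbolic surface extends to a homeomorphism of $\ol\D$, and the extension has a periodic point in $\bd\D$.
\end{theorem}

\section{Prime ends compactifications}\label{sec:prime}

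\subsection{The Riemann map}
Let $U$ be an open disk in a closed Riemann surface, with at least two points in its complement, and let $h\colon U\to\D$ be a conformal isomorphism. An \emph{end-cut} is an arc $c$, parametrized by $[0,1]$, with $c([0,1))\subset U$ and $c(1)\notin U$. A \emph{cross-cut} is an open arc $\sigma\subset U$ whose two ends converge to points of $\bd U$. If both components of $U\sm\sigma$ accumulate on $\bd U\sm\ol\sigma$, they are called \emph{cross-sections}. We need two classical facts.
\begin{itemize}
\item[(P1)] The map $h$ extends to a homeomorphism from the prime ends compactification of $U$ onto $\ol\D$.
\item[(P2)] If $U\subset\C$ and $c$ is an end-cut, then $h(c(t))$ converges to a point of $\bd\D$ as $t\to1$. End-cuts with different endpoints in $\bd U$ have different limits.
\end{itemize}
On the sphere these are \cite[Theorem 2.15 and Proposition 2.14]{Pom}.

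\begin{remark}
In positive genus, (P1) follows from the planar case. Each prime end is defined by a chain of cross-cuts with disjoint closures and diameters tending to $0$; see \cite{Mather1,Mather2}. Lift $U$ conformally to $\C$. The lifted chain has the same properties, so the images under $h$ of its cross-sections shrink to a point of $\bd\D$, interior to the arc that each of them cuts off. This extends $h$ to a continuous injection of the compactification into $\ol\D$, which is onto by compactness.
\end{remark}

For a surface of finite type, prime ends are taken in the closed surface obtained by filling the punctures, endowed with any conformal structure. All but finitely many cross-cuts of a chain avoid the punctures, so it makes no difference whether cross-cuts may end there.

If $f$ is a homeomorphism of the surface with $f(U)=U$, then by (P1) the map $hfh^{-1}$ extends to a homeomorphism $F$ of $\ol\D$. By definition, $\rho(f,U)$ is the rotation number of $F|_{\bd\D}$. When it is nonzero, $F$ has no fixed point in $\bd\D$, and the Lefschetz formula on $\ol\D$ gives:
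\begin{itemize}
\item[(P3)] If $\rho(f,U)\neq0$, the set of fixed points of $f$ in $U$ is compact and has index $1$. In particular it is nonempty.
\end{itemize}

\subsection{The $\bd$-nonwandering condition}

\begin{definition}[\cite{KLN}]\label{def:bdnw}
The map $f$ is \emph{$\bd$-nonwandering} in $U$ if for each $n\geq1$ there is a compact set $K\subset U$ with the following property: whenever a cross-section is wandering for $f^n$, both its forward and its backward $f^n$-orbit meet $K$.
\end{definition}

The condition passes to the iterates of $f$. It holds when $f$ is nonwandering, because the iterates of a nonwandering surface homeomorphism are nonwandering.

Call an open set $E\subset U$ \emph{peripheral} if $h(E)$ contains all points of $\D$ close enough to some point of $\bd\D$. By (P1) and the definition of the prime ends topology, cross-sections are peripheral and every peripheral set contains a cross-section. We may therefore replace ``cross-section'' by ``peripheral set'' in Definition~\ref{def:bdnw}. In this form the condition refers only to $F$, which proves:
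\begin{itemize}
\item[(P4)] The number $\rho(f,U)$ and the $\bd$-nonwandering condition depend only on the conformal conjugacy class of $f|_U$.
\end{itemize}
So both are unaffected by a M\"obius change of coordinates, by lifting to a holomorphic covering, and by changing $f$ outside $\ol U$.

\section{Two lemmas on end-cuts}\label{sec:address}

In this section $U\subsetneq\C$ is an open disk containing $0$, the Riemann map satisfies $h(0)=0$, and $\Delta\subset\C\sm\{0\}$ is an open disk.

The function $h(z)/z$ is holomorphic and has no zeros in $U$. Fix continuous determinations
\[
\lambda(z)=\arg\frac{h(z)}{z}\quad\text{on }U,\qquad\qquad \theta(z)=\arg z\quad\text{on }\Delta .
\]
Then $\varphi=\lambda+\theta$ is a continuous determination of $\arg h$ on all of $U\cap\Delta$, however many components this set has. The \emph{address} of an end-cut $c$ with $c(1)\in\Delta$ is the real number
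\[
\ad(c)=\lim_{t\to1}\varphi(c(t)).
\]
The limit exists by (P2), and $h(c(t))\to e^{2\pi i\ad(c)}$.

Given a compact set $X\subset\Delta$, a \emph{ray to $X$} is an end-cut that starts at $0$, meets $X$, and stays in $X$ from the first time it does so. That first time may be $t=1$.

\begin{lemma}\label{lem:rays}
If $X\subset\Delta$ is compact and arcwise connected, any two rays $c,c'$ to $X$ satisfy $|\ad(c)-\ad(c')|\le3$.
\end{lemma}

\begin{proof}
If $c(t)$ lies on $c'$ for values $t<1$ arbitrarily close to $1$, then these points tend to the end of both rays, and the addresses are equal. Otherwise let $y$ be the last point of $c$ that lies on $c'\cap U$. Let $\gamma$ be the path that follows $c$ backwards from $a=c(1)$ to $y$, and then $c'$ from $y$ to $a'=c'(1)$. It is simple, except that $a$ may equal $a'$. If $y=0$, divert $\gamma$ along a small circle around $0$, so that it avoids $0$ and remains simple. Either $\gamma\subset X$, or the points of $\gamma$ outside $X$ form a single open subarc.

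Computing the increment of $\lambda$ along $\gamma$ gives
\[
\ad(c')-\ad(c)=w(h\circ\gamma)-\big[\,w(\gamma)-\theta(a')+\theta(a)\,\big].
\]
The path $h\circ\gamma$ meets $\bd\D$ only at its ends. Adding an arc of $\bd\D$ if necessary, we close it to a Jordan curve, so $|w(h\circ\gamma)|\le2$.

Along any path in $X$, the number $w$ is the increment of $\theta$. The bracket therefore vanishes if $\gamma\subset X$. Otherwise it equals $w(J)$, where $J$ is the Jordan curve formed by the part of $\gamma$ outside $X$ and an arc in $X$ (possibly a point) joining the ends of that part. In both cases the bracket has absolute value at most $1$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $f$ be a homeomorphism of $\C$ with $f(U)=U$ and $f(0)=0$, and let $\Delta'$ be a component of $\Delta\cap f^{-1}(\Delta)$. There is a lift $\til F\colon\R\to\R$ of $F|_{\bd\D}$ such that $\ad(f\circ c)=\til F(\ad(c))$ for every end-cut $c$ ending in $\Delta'$.
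\end{lemma}

\begin{proof}
As $f$ preserves orientation, $\arg(f(z)/z)$ has a continuous determination $\varepsilon$ on $\C\sm\{0\}$. Choose the one that equals $\theta\circ f-\theta$ on the connected set $\Delta'$. On $U\sm\{0\}$, the function $\lambda\circ f-\lambda+\varepsilon$ is a continuous determination of $\arg\big(h(f(z))/h(z)\big)$. It is therefore equal to $\delta\circ h$, where $\delta$ is a continuous determination of $\arg(F(\zeta)/\zeta)$ on $\ol\D\sm\{0\}$. Thus
\[
\varphi\circ f=\varphi+\delta\circ h\qquad\text{on }U\cap\Delta'.
\]
Taking limits along $c$ proves the lemma, with $\til F(t)=t+\delta(e^{2\pi it})$.
\end{proof}

\section{The converse theorem in the plane}\label{sec:plane}

We prove Theorem~\ref{thm:B} with the fixed point replaced by a cellular set. This costs nothing and will be useful in Section~\ref{sec:surfaces}.

\begin{theorem}\label{th:cellular}
Under the hypotheses of Theorem~\ref{thm:B}, no invariant cellular set $P\subset\C\sm U$ meets $\bd U$.
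\end{theorem}

\subsection{Proof of Theorem \ref{th:cellular}}
Suppose that $P$ meets $\bd U$. By (P3) we may assume that $0\in U$ is fixed. Choose an open disk $\Delta\supset P$ that avoids $0$, and let $\Delta'$ be the component of $\Delta\cap f^{-1}(\Delta)$ containing $P$. The lift $\til F$ given by Lemma~\ref{lem:shift} has no fixed point, since $\rho(f,U)\ne0$. So the periodic function $\til F(t)-t$ has constant sign and is bounded away from $0$, and there is $N\geq1$ with
\begin{equation}\label{eq:N}
|\til F^N(t)-t|>6\qquad\text{for all }t\in\R.
\end{equation}
Let $K\subset U$ be given by Definition~\ref{def:bdnw} for $n=N$. Enlarge $K$ so that it is connected and contains $0$.

Choose a closed disk $B$ with smooth boundary, containing $P$ in its interior, such that
\begin{itemize}
\item $B\cap K=\emptyset$, and $f^k(B)\subset\Delta'$ for $0\le k\le N$;
\item at least two points of $\bd B$ lie outside $U$.
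\end{itemize}
The first condition holds as soon as $B$ lies in a small enough open disk $O\supset P$. For the second, note that $(\C\cup\{\infty\})\sm U$ is connected, so it has infinitely many points in the annulus $O\sm P$. We can draw $\bd B$ through two of them.

An \emph{approach} to a compact set $X$ is an arc from $0$ that meets $X$ exactly at its last point, and lies in $U$ except possibly for that point.

\begin{claim}\label{claim:hidden}
For $g=f^N$ or for $g=f^{-N}$, no approach to $B\cup g(B)$ ends in $g(B)$.
\end{claim}

\begin{proof}
Suppose not, and let $X=B\cup f^N(B)$. This is an arcwise connected subset of $\Delta$, since both disks contain $P$. The case $g=f^N$ gives an approach to $X$ ending in $f^N(B)$. The case $g=f^{-N}$ gives, after applying $f^N$, an approach to $X$ ending in $B$. Prolong each approach, inside the corresponding disk, along an arc leading to $P$, and stop at the first point outside $U$.

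We obtain two rays $c,c'$ to $X$ such that $c$ is also a ray to $B$ and $c'$ is also a ray to $f^N(B)$. Then $c''=f^{-N}\circ c'$ is a ray to $B$. Lemma~\ref{lem:rays}, applied to $X$ and to $B$, gives
\[
|\ad(c')-\ad(c'')|\le|\ad(c')-\ad(c)|+|\ad(c)-\ad(c'')|\le6 .
\]
But $\ad(c')=\til F^N(\ad(c''))$ by Lemma~\ref{lem:shift}, contradicting \eqref{eq:N}.
\end{proof}

Fix $g$ as in Claim~\ref{claim:hidden}, and let $V$ be the component of $U\sm B$ containing $0$. Then $K\subset V$, and $g(V)$ is the component of $U\sm g(B)$ containing $0$.

The interior of $B$ meets $\bd U$, so some arc in $U$ leads from $0$ to $B$. Let $\sigma$ be the component of $U\cap\bd B$ that this arc meets first. By the choice of $B$, it is a cross-cut with two distinct endpoints. Let $D$ be the component of $U\sm\sigma$ that does not contain $0$. Note that $D\cap V=\emptyset$.

\begin{claim}\label{claim:trap}
The disk $g(B)$ is disjoint from $V\cup\ol\sigma$. Consequently $V\cup\sigma\subset g(V)$.
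\end{claim}

\begin{proof}
A thin strip along the outer side of $\sigma$, tapering at both ends, is a connected subset of $U\sm B$. It meets $V$, so it lies in $V$. Hence every point of $V\cup\ol\sigma$ is the last point of an arc from $0$ that otherwise lies in $V$. If such an arc met $g(B)$, its initial part would be an approach to $B\cup g(B)$ ending in $g(B)$, contrary to Claim~\ref{claim:hidden}. The inclusion follows because $V\cup\sigma$ is a connected subset of $U\sm g(B)$ containing $0$.
\end{proof}

\begin{claim}\label{claim:wander}
The set $D$ contains a peripheral set that is wandering for $g$.
\end{claim}

\begin{proof}
Let $a$ be an endpoint of $\sigma$. By Claim~\ref{claim:trap}, $a\notin g(B)$. A small enough circle $C$ centered at $a$ is disjoint from $g(B)$, avoids the endpoints of $\sigma$, and meets $\sigma$ exactly once, transversally. It is not contained in $U$, because $U$ is simply connected and $a\notin U$. Let $\beta$ be the component of $C\cap U$ that crosses $\sigma$. Then $\sigma\cup\beta\subset g(V)$.

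Exactly one half of $\beta$ lies in $D$. By (P2), the two endpoints of $h(\sigma)$ and the endpoint of the image of this half are three distinct points of $\bd\D$. So $\beta$ cuts $D$ into two peripheral sets $E_1$ and $E_2$, whose boundaries in $U$ lie in $\sigma\cup\beta$.

For $k\geq1$, the connected set $g^k(D)$ is disjoint from $g^k(V)$, which contains $g(V)$ and hence $\sigma\cup\beta$. So if $g^k(D)$ meets $E_i$, it is contained in $E_i$. If neither $E_1$ nor $E_2$ were wandering, there would be $k,l\geq1$ with $g^k(D)\subset E_1$ and $g^l(D)\subset E_2$. This would give
\[
g^{k+l}(D)\subset g^k(D)\cap g^l(D)\subset E_1\cap E_2=\emptyset,
\]
which is absurd.
\end{proof}

For every $k\geq0$, the set $g^k(D)$ is disjoint from $g^k(V)\supset V\supset K$. So the peripheral set of Claim~\ref{claim:wander} is wandering for $f^N$, and its forward or backward $f^N$-orbit misses $K$. This contradicts the choice of $K$. \qed

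\subsection{Proof of Theorem \ref{thm:B}}
The first assertion is Theorem~\ref{th:cellular} with $P$ a point. For the second, suppose that $U$ is unbounded and that $q\notin U$ is fixed. In the coordinate $1/(z-q)$, the map $f$ is again a homeomorphism of the plane, and the former point at infinity is a fixed point on the boundary of $U$. By (P4), this contradicts the first assertion. \qed

\section{Surfaces of finite type}\label{sec:surfaces}

In this section $f$ is $\bd$-nonwandering in $U$ and $\rho(f,U)$ is irrational. These hypotheses pass to all iterates of $f$. Theorems~\ref{thm:A} and~\ref{thm:C} will follow at once from the next statement.

\begin{proposition}\label{pro:closed}
If $S$ is closed, then one of the following holds:
\begin{itemize}
\item[(a)] $\bd U$ contains no periodic point, and there is a cellular set $Q\supset\ol U$ such that $Q\sm\ol U$ is a union of wandering components of $S\sm\ol U$;
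\item[(b)] $S$ is a sphere, $S\sm U$ contains exactly one periodic point, this point is fixed and lies in $\bd U$, and all components of $S\sm\ol U$ are wandering.
\end{itemize}
\end{proposition}

We will twice use the following observation.

\begin{remark}\label{rem:modify}
If a component $V$ of $S\sm\ol U$ is not wandering, then $f^n(V)=V$ for some $n\geq1$. Composing $f^n$ with a suitable homeomorphism supported in $V$, we get a map with a fixed point in $V$. By (P4), this map still satisfies our hypotheses in $U$.
\end{remark}

\subsection{Lifts of the disk}
Suppose that $S$ is $\C\sm\{0\}$ or a closed surface of positive genus. Let $\pi\colon M\to S$ be a holomorphic universal covering, with $M=\C$ or $M=\D$. Its deck group $\Gamma$ is torsion-free and acts properly discontinuously. Let $\hat U$ be a component of $\pi^{-1}(U)$, and let $\hat f$ be the lift of $f$ that preserves $\hat U$. If $M=\D$, extend $\hat f$ to $\ol\D$ by Theorem~\ref{th:nielsen}, and then radially to $\C$. In all cases $\hat f$ is a homeomorphism of $\C$, and by (P4) it satisfies our hypotheses in $\hat U$.

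\begin{lemma}\label{lem:inj}
If $\hat U$ is relatively compact in $M$, then $\pi$ is injective on $\hat Q=\Fill(\cl\hat U)$. Consequently $\pi(\hat Q)$ is a cellular subset of $S$ containing $\ol U$.
\end{lemma}

\begin{proof}
The set $\hat Q\subset M$ is compact and $\hat f$-invariant. So the set $G$ of nontrivial $T\in\Gamma$ with $T(\hat Q)\cap\hat Q\neq\emptyset$ is finite, and conjugation by $\hat f$ permutes it. Suppose that $T\in G$. Some iterate of $\hat f$ commutes with $T$, and thus preserves the cellular set $P=T(\hat Q)$. Neither of $P$, $\hat Q$ contains the other, since otherwise $G$ would contain all positive powers of $T$.

The connected set $\hat U$ is disjoint from $\cl T(\hat U)\supset\bd P$. It is not contained in $P$, as that would give $\hat Q\subset P$. So $P\cap\hat U=\emptyset$. On the other hand, $P$ meets both $\hat Q$ and its complement, so it meets $\bd\hat Q\subset\cl\hat U$. This contradicts Theorem~\ref{th:cellular}.

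Hence $\pi$ is injective on $\hat Q$. Being a local homeomorphism, it is injective on a neighborhood of this compact set, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:planar}
If $S=\C$ and $U$ is bounded, then $\bd U$ contains no periodic point, and every bounded component of $\C\sm\ol U$ is wandering.
\end{lemma}

\begin{proof}
The first assertion is Theorem~\ref{thm:B} applied to the iterates of $f$. If the second fails, then by Remark~\ref{rem:modify} we may assume that $f$ fixes a point in a bounded component of $\C\sm\ol U$, and that this point is $0$. Lift to the universal cover of $\C\sm\{0\}$. There $\hat f$ commutes with the deck group, so the translates of a fixed point in $\hat U$ are fixed points outside $\hat U$. By Theorem~\ref{thm:B}, $\hat U$ is bounded. By Lemma~\ref{lem:inj}, $\ol U$ lies in a closed disk contained in $\C\sm\{0\}$. Then $\ol U$ does not separate $0$ from $\infty$, a contradiction.
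\end{proof}

\begin{lemma}\label{lem:bounded}
If $S$ is closed and has positive genus, then $\hat U$ is relatively compact in $M$.
\end{lemma}

\begin{proof}
Suppose first that $M=\D$. By Theorem~\ref{th:nielsen}, some iterate $\hat f^n$ has a fixed point in $\bd\D$, so each of its orbits in $\bd\D$ converges to a fixed point. If the closed invariant set $\bd\hat U\cap\bd\D$ were nonempty, it would contain a fixed point of $\hat f^n$, contrary to Theorem~\ref{thm:B}.

Now let $S=\C/\Z^2$, so that $\hat f(z+v)=\hat f(z)+Av$ for all $v\in\Z^2$, with $A\in\mathrm{SL}(2,\Z)$. By Theorem~\ref{thm:B} it is enough to find a periodic point of $\hat f$ outside $\hat U$. If $|\tr A|\le2$, some power of $A$ fixes a nonzero $v\in\Z^2$, and the translate by $v$ of a fixed point in $\hat U$ is such a point. If $|\tr A|>2$, then $\det(I-A^2)<0$. As $\hat f^2-A^2$ is bounded, the fixed point set of $\hat f^2$ is compact and has index $-1$. By (P3), it is not contained in $\hat U$.
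\end{proof}

\subsection{Proof of Proposition \ref{pro:closed}}
Suppose that $S$ has positive genus. By Lemmas~\ref{lem:bounded} and~\ref{lem:inj}, $\pi$ conjugates $\hat f$ on $\hat Q$ to $f$ on the cellular set $Q=\pi(\hat Q)$. It maps $\bd\hat U$ onto $\bd U$, and it maps the bounded components of $\C\sm\cl\hat U$ onto components of $S\sm\ol U$. Lemma~\ref{lem:planar}, applied to $\hat f$, gives (a).

Suppose that $S$ is a sphere. The Lefschetz number of $f$ is $2$, so by (P3) there is a fixed point $q\notin U$. Place it at infinity. If $q\notin\bd U$, then $U$ is bounded, and Lemma~\ref{lem:planar} gives (a) with $Q=\Fill(\ol U)$. If $q\in\bd U$, then $U$ is unbounded. By Theorem~\ref{thm:B}, $q$ is the only periodic point outside $U$. By the same theorem and Remark~\ref{rem:modify}, every component of $S\sm\ol U$ is wandering. This is (b). \qed

\subsection{Proof of Theorem \ref{thm:C}}
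The three cases are clearly exclusive. Extend $f$ to the closed surface obtained by filling the punctures, and apply Proposition~\ref{pro:closed} there. The punctures are periodic points outside $U$. Fix $z_0\in U$.

In case (a), the set $Q\sm U$ contains no periodic point, so $Q\subset S$. Choose a closed disk in $S$ whose interior $O$ contains $Q$. Then (i) holds, and we let $W=O\sm\{z_0\}$. The components of $S\sm\bd U$ are $U$, $S\sm Q$ and the components of $Q\sm\ol U$. The first two are not contained in $W$, and the others are wandering.

In case (b), the only possible puncture is the fixed point $q$. If $q\in S$, then (ii) holds, and we let $W=S\sm\{z_0\}$. If $q$ is a puncture, then $S$ is a plane. The boundary of $U$ in the sphere is connected, contains $q$ and has more than one point, so its part in $S$ is unbounded. Thus (iii) holds, and we let $W$ be the complement of a closed disk contained in $U$. In both situations $U\not\subset W$, and every other component of $S\sm\bd U$ is wandering. \qed

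\subsection{Proof of Theorem \ref{thm:A}}
Since $f$ is nonwandering, Proposition~\ref{pro:closed} applies, and there are no wandering components.

In case (a), it follows that $\ol U=Q$ is cellular. Take closed disks $O_n$ that decrease to $\ol U$ and closed disks $D_n$ that increase to $U$, each nested in the interior of the larger ones. Then $\bd U$ is the intersection of the annuli $O_n\sm\operatorname{int}D_n$. So it is an annular continuum, it is contractible in $S$, and (i) holds.

In case (b), it follows that $\ol U=S$. The set $S\sm U$ is a continuum whose complement $U$ is connected, so (ii) holds. \qed

\end{document}
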